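\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\def\cA{\mathscr{A}}\def\cB{\mathscr{B}}\def\cD{\mathscr{D}}
\def\cE{\mathscr{E}}\def\cF{\mathscr{F}}\def\cG{\mathscr{G}}
\def\cH{\mathscr{H}}\def\cI{\mathscr{I}}\def\cO{\mathscr{O}}
\def\cT{\mathscr{T}}\def\cU{\mathscr{U}}\def\cV{\mathscr{V}}
\def\cX{\mathscr{X}}\def\BZ{\mathbb{Z}}
\def\add{\operatorname{add}}\def\dual{\operatorname{D}}
\def\Ext{\operatorname{Ext}}\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}\def\RG{\operatorname{R}\!\Gamma}
\def\Tor{\operatorname{Tor}}\def\Pic{\operatorname{Pic}}
\def\H{\operatorname{H}}\def\mod{\mathsf{mod}}
\def\LT{\otimes^{\mathrm{L}}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
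\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Aisles and coherence]{Aisles and coherence for tensor products of hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Aisle, elliptic curve, graded coherent algebra, higher preprojective algebra, $n$-representation infinite algebra, torsion class, Wakamatsu's Lemma}

\subjclass[2020]{14H60, 16G20, 16P70, 16S38, 18E40, 18G80}

\begin{abstract}
An $n$-representation infinite algebra is derived equivalent to a noncommutative projective scheme when its higher preprojective algebra is graded coherent. Herschend, Iyama, and Oppermann asked if coherence always holds. G\'elinas gave counterexamples, but they do not decide the question for the basic examples formed by tensor products of hereditary algebras.

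We prove that coherence holds for every product of two representation infinite hereditary algebras, tame or wild. The proof applies the bijection between torsion classes and intermediate aisles twice, the second time in a heart which need not be noetherian.

We also prove that coherence fails for the $n$th tensor power of the $3$-Kronecker algebra when $n \geqslant 4$. In particular, coherence of the higher preprojective algebra is not preserved by tensor products.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Herschend, Iyama, and Oppermann introduced $n$-representation infinite algebras in \cite{HIO} as higher analogues of path algebras of non-Dynkin quivers. Such an algebra $\Lambda$ has a higher preprojective algebra $\Pi(\Lambda)$, see Definition \ref{def:nRI}. If $\Pi(\Lambda)$ is graded coherent, then Minamoto's theorem \cite[thm.\ 3.12]{M1} identifies the derived category $\cD(\Lambda) = \cD^{\mathrm b}(\mod\,\Lambda)$ with that of the noncommutative projective scheme defined by $\Pi(\Lambda)$.

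Whether coherence always holds is \cite[question 4.37]{HIO}, also known as Minamoto's conjecture. The answer is yes for $n=1$, see \cite{M1}, \cite{M2}, and also \cite{Pi}. G\'elinas \cite{Ge} used Koszul Gorenstein rings to construct counterexamples for each $n \geqslant 3$.

This paper concerns the standard way of producing $n$-representation infinite algebras, which is to take tensor products, see \cite[thm.\ 2.10]{HIO}. Does this operation preserve coherence? Geometrically, one is asking for the product of two noncommutative Fano varieties. We know of no earlier answer, even for two copies of the path algebra $K$ of the $3$-Kronecker quiver, which has two vertices and three parallel arrows.

Our use of aisles is in the spirit of J\o rgensen's bijection between higher torsion classes and intermediate aisles over an $n$-representation finite algebra, see \cite[thm.\ 7.5]{J}. It sends a torsion class to the subcategory obtained by adding everything in cohomological degrees $\leqslant -n$. Covers exist automatically in that setting, and Wakamatsu's Lemma turns them into truncations. The same recipe can be applied to the $n$-preinjective modules over an $n$-representation infinite algebra, but the existence of covers then becomes the whole problem. Write $\sigma$ for the inverse of the shifted Serre functor $\nu_n$, and $\cD^{\leqslant 0}$ for the standard aisle.

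\begin{Definition}[The preinjective preaisle]
\label{def:X}
For an $n$-representation infinite algebra $\Lambda$, set
\[
  \cX(\Lambda) = \{\, d \in \cD(\Lambda) \mid \sigma^i d \in \cD^{\leqslant 0} \mbox{ for } i \gg 0 \,\}.
\]
Equivalently, $\Sigma^n\cX(\Lambda)$ is generated under $\Sigma$, extensions, and summands by $\cD^{\leqslant -n}$ and the class $\cI = \add\{\, \sigma^{-i}\dual\!\Lambda \mid i \geqslant 0 \,\}$ of $n$-preinjective modules.
\hfill $\Box$
\end{Definition}

This is the candidate aisle of \cite{M1}. If each object has an $\cX(\Lambda)$-precover, then $\Pi(\Lambda)$ is right graded coherent, see Proposition \ref{pro:criterion}. Products of two free objects are the classic source of incoherence, so one might expect failure as soon as there are two wild factors. Our first result says otherwise. We work over an algebraically closed field $k$.

\begin{Theorem}[=Theorem \ref{thm:two}]
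\label{thm:A}
Let $H$ and $H'$ be connected representation infinite hereditary algebras. Then $\cX(H \otimes H')$ is the aisle of a bounded t-structure, and $\Pi(H \otimes H')$ is left and right graded coherent.
\end{Theorem}

The aisle is built in two steps, one for each factor. Each step forms the union of an increasing sequence of intermediate aisles, and this amounts to showing that certain chains of torsion subobjects become stationary. The first step takes place in a length category. The second does not, and if both factors are wild then its ambient category is not even noetherian. We use instead an inequality of Liouville type: an object of small rank must be represented by a large complex, see Lemma \ref{lem:wild}. It rests on a finiteness theorem of Kerner and Lukas \cite{KL}, and it forces each jump in the chain to use up a definite amount of rank.

With more factors the answer changes.

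\begin{Theorem}[=Theorem \ref{thm:four}]
\label{thm:B}
Let $n \geqslant 4$. Then $\cX(K^{\otimes n})$ is not precovering, and $\Pi(K^{\otimes n})$ is neither left nor right graded coherent.
\end{Theorem}

The proof constructs a family of $K \otimes K$-modules parametrised by an elliptic curve. Each positive power of $\sigma$ sends almost all members of the family to modules, but each member indexed by a torsion point eventually leaves the module category. Sequences of bundles on elliptic curves whose slopes tend to a quadratic irrational were used by Polishchuk \cite{Po}, and were related to noncommutative projective lines by Chan and Nyman \cite{CN}. We add a mechanism which destroys their stability after an arbitrarily long time.

The two theorems, applied to $K \otimes K$ and its tensor square, answer the question above.

\begin{Corollary}
There is a $2$-representation infinite algebra $\Lambda$ such that $\Pi(\Lambda)$ is left and right graded coherent while $\Pi(\Lambda \otimes \Lambda)$ is neither.
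\end{Corollary}

Let us be clear about what is not proved. We decide coherence of $\Pi(K^{\otimes n})$ for every $n$ except $n=3$. The proof of Theorem \ref{thm:A} needs a splitting which comes from hereditarity, and the proof of Theorem \ref{thm:B} needs two copies of our family, so neither reaches that case. We also make no claim about $2$-representation infinite algebras which are not tensor products.

Section \ref{sec:background} collects the results we quote. Section \ref{sec:Wakamatsu} relates covers to coherence, and Section \ref{sec:limits} deals with unions of intermediate aisles. Sections \ref{sec:heart} and \ref{sec:two} prove Theorem \ref{thm:A}, and Sections \ref{sec:ladders} and \ref{sec:four} prove Theorem \ref{thm:B}.

Modules are right modules, unadorned tensor products are over $k$, and $\dual$ is $k$-linear duality. A precover is a right approximation and a cover is a minimal one. An aisle is the left half of a t-structure. A graded algebra is right graded coherent if each morphism between finitely generated graded projective modules has finitely generated kernel.

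\section{Background}
\label{sec:background}

\begin{Definition}[{Herschend, Iyama, and Oppermann \cite[sec.\ 2]{HIO}}]
\label{def:nRI}
Let $\Lambda$ be a finite dimensional algebra of global dimension at most $n$, and consider the autoequivalence $\sigma = \Sigma^n \RHom_\Lambda(\dual\!\Lambda,-)$ of $\cD(\Lambda)$. Then $\Lambda$ is {\em $n$-representation infinite} if $\sigma^i\Lambda \in \mod\,\Lambda$ for each $i \geqslant 0$.

In this case, the {\em higher preprojective algebra} $\Pi = \Pi(\Lambda)$ is the tensor algebra of the bimodule $\Ext^n_\Lambda(\dual\!\Lambda,\Lambda)$. It is isomorphic to $\bigoplus_{i \geqslant 0}\Hom(\Lambda,\sigma^i\Lambda)$, and $\sigma^i = - \LT_\Lambda \Pi_i$ for $i \geqslant 0$. Moreover, $\sigma^{-i}\Lambda \in \Sigma^{-n}\mod\,\Lambda$ for $i \geqslant 1$.
\hfill $\Box$
\end{Definition}

The description of $\sigma^i$ as a derived tensor product gives, for $i \geqslant 0$,
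\begin{equation}
\label{equ:amplitude}
  \sigma^i\cD^{\leqslant 0} \subseteq \cD^{\leqslant 0}, \qquad
  \sigma^{-i}\cD^{\geqslant 0} \subseteq \cD^{\geqslant 0}, \qquad
  \sigma^i\cD^{\geqslant 0} \subseteq \cD^{\geqslant -n}.
\end{equation}
A connected hereditary algebra of infinite representation type is $1$-representation infinite, and $\sigma$ is then the inverse Auslander--Reiten translation of the derived category.

\begin{Theorem}[{Herschend, Iyama, and Oppermann \cite[thm.\ 2.10]{HIO}}]
If $\Lambda$ is $n$-representation infinite and $\Lambda'$ is $n'$-representation infinite, then $\Lambda \otimes \Lambda'$ is $(n+n')$-representation infinite, and $\Pi(\Lambda \otimes \Lambda')_i = \Pi(\Lambda)_i \otimes \Pi(\Lambda')_i$.
\end{Theorem}

Thus $\sigma = \sigma_1\sigma_2$ on $\cD(\Lambda \otimes \Lambda')$, where $\sigma_1 = - \LT_\Lambda \Pi(\Lambda)_1$ and $\sigma_2 = - \LT_{\Lambda'} \Pi(\Lambda')_1$ are commuting autoequivalences. They satisfy \eqref{equ:amplitude} with the bounds $n$ and $n'$ respectively.

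The next result is the classic form of the bijection in \cite[thm.\ 7.5]{J}.

\begin{Theorem}[{Happel, Reiten, and Smal\o\ \cite{HRS}, Beligiannis and Reiten \cite{BR}; see \cite[prop.\ 2.1]{W}}]
\label{thm:HRS}
Let $(\cD^{\leqslant 0},\cD^{\geqslant 0})$ be any bounded t-structure, with heart $\cA$. Then $\cU \mapsto (\cU \cap \cA,\cU^\perp \cap \cA)$ is a bijection from aisles with $\cD^{\leqslant -1} \subseteq \cU \subseteq \cD^{\leqslant 0}$ to torsion pairs $(\cT,\cF)$ in $\cA$. The t-structure with aisle $\Sigma^{-1}\cU$ is bounded, and its heart consists of the objects $d$ in triangles $f \rightarrow d \rightarrow \Sigma^{-1}t$ with $f \in \cF$, $t \in \cT$.
\end{Theorem}

A non-zero regular module over a hereditary algebra is {\em elementary} if it is not an extension of two non-zero regular modules.

\begin{Theorem}
\label{thm:wild}
Let $H$ be a connected wild hereditary algebra.
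\begin{enumerate}
\item {\rm (de la Pe\~na and Takane \cite{PT}, Ringel \cite{R}.)} There is a number $\lambda > 1$, the {\em growth number}, with the following property. For an indecomposable module $M$, the sequence $\lambda^{-i}\dim \sigma^{i}M$ has a finite positive limit as $i \rightarrow \infty$ if $M$ is not preinjective, and so does $\lambda^{-i}\dim\sigma^{-i}M$ if $M$ is not preprojective.
\item {\rm (Kerner and Lukas \cite{KL}.)} The dimension vectors of elementary modules lie in finitely many orbits of the Coxeter transformation.
\end{enumerate}
\end{Theorem}

Let $X$ be an elliptic curve. The {\em class} of a coherent sheaf is the pair $(r,e)$ of its rank and degree, and its slope is $e/r$. Set $\chi((r,e),(r',e')) = re'-er'$.

\begin{Theorem}[{Atiyah \cite{A}, Seidel and Thomas \cite{ST}}]
\label{thm:elliptic}
Let $A$ and $B$ be stable bundles on $X$ with classes $v$ and $w$.
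\begin{enumerate}
\item If $\chi(v,w) > 0$ then $\Hom(B,A) = 0 = \Ext^1(A,B)$ and $\dim\Hom(A,B) = \chi(v,w)$. If $v = w$ then $A \cong B$ if and only if $\det A \cong \det B$.
\item An object of $\cD^{\mathrm b}(X)$ with endomorphism ring $k$ is a shift of a sheaf. If that sheaf has positive rank, then it is a stable bundle.
\item If $B_1,\ldots,B_t$ are pairwise non-isomorphic stable bundles of the same slope, then the cone of the canonical morphism $A \rightarrow \bigoplus_a \dual\RHom(A,B_a) \otimes B_a$ is the image of $A$ under an autoequivalence of $\cD^{\mathrm b}(X)$.
\end{enumerate}
\end{Theorem}

The $B_a$ in (iii) are mutually orthogonal spherical objects, and the autoequivalence is a shift of the composition of their inverse twists.

\section{Wakamatsu's Lemma and coherence}
\label{sec:Wakamatsu}

In this section $\Lambda$ is $n$-representation infinite, $\Pi = \Pi(\Lambda)$, and $\cX = \cX(\Lambda)$. There is a cohomological functor from $\cD(\Lambda)$ to graded $\Pi$-modules,
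\[
  \Gamma_*(d) = \H^0(d \LT_\Lambda \Pi) = \bigoplus_{i \geqslant 0}\H^0(\sigma^i d).
\]
The link between (ii) and (iv) below is due to Minamoto \cite{M1}. We prove the implications we need.

\begin{Proposition}
\label{pro:criterion}
The following satisfy {\rm (i)} $\Leftrightarrow$ {\rm (ii)} $\Rightarrow$ {\rm (iii)} $\Leftrightarrow$ {\rm (iv)}.
\begin{enumerate}
\item $\cX$ is precovering in $\cD(\Lambda)$.
\item $\cX$ is an aisle.
\item $\Gamma_*(d)$ is finitely generated for each $d \in \cD(\Lambda)$.
\item $\Pi$ is right graded coherent.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) $\Leftrightarrow$ (ii): Truncations are precovers. Conversely, $\cX$ is closed under $\Sigma$, extensions, and summands, and $\cD(\Lambda)$ is Krull--Schmidt, so (i) gives each object an $\cX$-cover. Its cone is in $\cX^\perp$ by Wakamatsu's Lemma, which is the case $n=1$ of \cite[lem.\ 2.1]{J}.

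(ii) $\Rightarrow$ (iii): Take a triangle $x \rightarrow d \rightarrow y$ with $x \in \cX$ and $y \in \cX^\perp$. For $i \geqslant 0$ we have $\sigma^{-i}\cD^{\leqslant 0} \subseteq \cX$ by \eqref{equ:amplitude}, whence $\sigma^i y \in \cD^{\geqslant 1}$. So $\Gamma_*(d) \cong \Gamma_*(x)$.

Choose $i \geqslant 0$ with $\sigma^i x \in \cD^{\leqslant 0}$, and a morphism $P \rightarrow \sigma^i x$ with $P \in \add\Lambda$ which is surjective on $\H^0$. Its cone is in $\cD^{\leqslant -1}$ and stays there under $\sigma^\ell$ for $\ell \geqslant 0$. Hence $\H^0(\sigma^\ell P) \rightarrow \H^0(\sigma^{i+\ell}x)$ is surjective. So $\Gamma_*(x)$ is generated by its finite dimensional components of degree at most $i$.

(iii) $\Rightarrow$ (iv): For $a,b \geqslant 0$, Definition \ref{def:nRI} gives $\Gamma_*(\sigma^{-a}\Lambda) = \Pi(-a)$ and $\Hom(\sigma^{-a}\Lambda,\sigma^{-b}\Lambda) = \Pi_{a-b}$. So, up to degree shift, a morphism between finitely generated graded projectives is $\Gamma_*(f)$ for some $f : v_1 \rightarrow v_0$ in $\add\{\, \sigma^{-a}\Lambda \mid a \geqslant 0 \,\}$. Let $d$ be the cone of $f$. Since $\Gamma_*(\Sigma^{-1}v_0) = 0$, the kernel of $\Gamma_*(f)$ is $\Gamma_*(\Sigma^{-1}d)$.

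(iv) $\Rightarrow$ (iii): Finitely presented graded modules are now closed under kernels, cokernels, and extensions. Hence the objects $d$ for which every $\Gamma_*(\Sigma^a d)$ is finitely presented form a thick subcategory. It contains $\Lambda$, so it is $\cD(\Lambda)$.
\end{proof}

\section{Unions of intermediate aisles}
\label{sec:limits}

In this section $(\cD^{\leqslant 0},\cD^{\geqslant 0})$ is an arbitrary bounded t-structure with heart $\cA$, and $\alpha$ is a triangulated autoequivalence satisfying
\begin{equation}
\label{equ:alpha}
  \alpha^j\cD^{\leqslant 0} \subseteq \cD^{\leqslant 0}, \qquad
  \alpha^j\cD^{\geqslant 0} \subseteq \cD^{\geqslant -1}
  \qquad \mbox{for each } j \geqslant 0.
\end{equation}

\begin{Lemma}
\label{lem:limit}
\begin{enumerate}
\item For $j \geqslant 0$, the classes
\[
  \cT_j = \{\, x \in \cA \mid \alpha^j x \in \Sigma\cA \,\}, \qquad
  \cF_j = \{\, x \in \cA \mid \alpha^j x \in \cA \,\}
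\]
form a torsion pair in $\cA$, and $\cT_j \subseteq \cT_{j+1}$. So each $x \in \cA$ has a chain of torsion subobjects $0 = x_0 \subseteq x_1 \subseteq \cdots$.
\item Suppose that all these chains become stationary. Then there is a bounded t-structure whose aisle, coaisle, and heart consist of the objects $d$ such that, for $j \gg 0$, the object $\alpha^j d$ is in $\cD^{\leqslant 0}$, $\cD^{\geqslant 0}$, and $\cA$ respectively.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The aisles $\cU_j = \alpha^{-j}\cD^{\leqslant -1}$ increase with $j$ by \eqref{equ:alpha}, starting from $\cD^{\leqslant -1}$. Also $\cU_j^\perp = \alpha^{-j}\cD^{\geqslant 0}$ contains $\cD^{\geqslant 1}$, so $\cU_j \subseteq \cD^{\leqslant 0}$. Theorem \ref{thm:HRS} gives a torsion pair. It is $(\cT_j,\cF_j)$ because $\alpha^j\cA \subseteq \cD^{\geqslant -1} \cap \cD^{\leqslant 0}$.

(ii) If the chain of $x$ is stationary from $x_\ell$ onwards, then $x_\ell \in \bigcup_j\cT_j$ and $x/x_\ell \in \bigcap_j\cF_j$. Hence these two classes form a torsion pair. Theorem \ref{thm:HRS} gives a bounded t-structure in which each object $h$ of the heart satisfies $\alpha^j h \in \cA$ for $j \gg 0$.

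An object $d$ has finitely many non-zero cohomology objects $h^a$ for the new t-structure. So for $j \gg 0$, the $\alpha^j h^a$ are the cohomology objects of $\alpha^j d$ for the old one. This gives the three descriptions.
\end{proof}

\section{The heart associated to a hereditary algebra}
\label{sec:heart}

\begin{Setup}
In this section $H$ is a connected representation infinite hereditary algebra. Since $\mod\,H$ is a length category, Lemma \ref{lem:limit} applies with $\alpha = \sigma$ and gives the heart
\[
  \cB(H) = \{\, e \in \cD(H) \mid \sigma^i e \in \mod\,H \mbox{ for } i \gg 0 \,\}.
\]
Its indecomposable objects are the indecomposable regular modules and the objects $\sigma^\ell P$, where $\ell \in \BZ$ and $P$ is indecomposable projective.
\hfill $\Box$
\end{Setup}

A high power of $\sigma$ turns two objects of $\cB(H)$ into modules, so
\begin{equation}
\label{equ:hereditary}
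  \Hom(\cB(H),\Sigma^2\cB(H)) = 0.
\end{equation}
The following is well known.

\begin{Lemma}
\label{lem:tame}
If $H$ is tame then $\cB(H)$ is noetherian.
\end{Lemma}

\begin{proof}
With a suitable sign, the defect is an additive function from $\cB(H)$ to the non-negative integers which vanishes precisely on the regular modules. On an ascending chain of subobjects $x_j \subseteq x$, it is constant from some index $\ell$ onwards. The objects $x_j/x_\ell$ are then regular. They have no non-zero morphisms to the objects $\sigma^m P$, so they lie in the regular summand of $x/x_\ell$. The regular modules form an abelian length category, so the chain becomes stationary.
\end{proof}

For a complex $e$, write $|e| = \sum_a \dim \H^a(e)$. This is additive on direct sums and subadditive on triangles. We write $f \lesssim g$ if $f \leqslant Cg$ for a constant $C > 0$ which depends only on the algebras involved.

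\begin{Lemma}
\label{lem:wild}
Let $H$ be wild with growth number $\lambda$.
\begin{enumerate}
\item $|\sigma^{\pm i}e| \lesssim \lambda^i|e|$ for $e \in \cD(H)$ and $i \geqslant 0$.
\item For $e \in \cB(H)$, the limit $\rho(e) = \lim_{i \rightarrow \infty}\lambda^{-i}|\sigma^i e|$ exists. The {\em rank} $\rho$ is additive on short exact sequences in $\cB(H)$.
\item $\rho(e)\,|e| \gtrsim 1$ for each non-zero $e \in \cB(H)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The object $e$ is an iterated extension of $|e|$ shifts of simple modules, so we can assume that $e$ is simple. Apply Theorem \ref{thm:wild}(i) to the terms of a projective resolution for $\sigma^i$, and to the terms of an injective resolution for $\sigma^{-i}$.

(ii) The limit exists by Theorem \ref{thm:wild}(i). For $i \gg 0$, the functor $\sigma^i$ turns a short exact sequence in $\cB(H)$ into one in $\mod\,H$.

(iii) We can assume that $e$ is indecomposable. If $e = \sigma^\ell P$ then $\rho(e) = \lambda^\ell\rho(P) \gtrsim \lambda^\ell$, which is enough for $\ell \geqslant 0$. For $\ell < 0$ we have $\Sigma e = \sigma^{\ell+1}I$ with $I$ indecomposable injective, so $|e| \gtrsim \lambda^{-\ell}$ by Theorem \ref{thm:wild}(i).

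Now let $e$ be regular. For regular modules, set $\rho'(e) = \lim_{i \rightarrow \infty}\lambda^{-i}|\sigma^{-i}e|$. Part (i) gives $\rho'(e) \lesssim |e|$, so it is enough to show $\rho(e)\rho'(e) \gtrsim 1$.

Choose a non-zero regular submodule $e_0 \subseteq e$ of minimal dimension such that $e/e_0$ is regular or zero. Regular modules are closed under extensions, so $e_0$ is elementary. Both $\rho$ and $\rho'$ are additive on short exact sequences of regular modules, whence
\[
  \rho(e)\rho'(e) \geqslant \rho(e_0)\rho'(e_0) > 0.
\]
The product $\rho(e_0)\rho'(e_0)$ depends only on the dimension vector of $e_0$. It is unchanged by $\sigma$, which multiplies $\rho$ by $\lambda$ and $\rho'$ by $\lambda^{-1}$. By Theorem \ref{thm:wild}(ii) it takes only finitely many values.
\end{proof}

\section{Tensor products of two hereditary algebras}
\label{sec:two}

We now prove Theorem \ref{thm:A}.

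\begin{Setup}
Let $H$ and $H'$ be connected representation infinite hereditary algebras, and set $\Lambda = H \otimes H'$. If either factor is tame, we arrange that $H$ is tame. Let $R$ and $R'$ be the restriction functors from $\cD(\Lambda)$ to $\cD(H)$ and $\cD(H')$. They preserve $|\cdot|$ and satisfy $R\sigma_1 = \sigma R$ and $R'\sigma_2 = \sigma R'$.

Lemma \ref{lem:limit}, applied to the length category $\mod\,\Lambda$ and $\alpha = \sigma_1$, gives a bounded t-structure with heart
\[
  \cB = \{\, d \in \cD(\Lambda) \mid \sigma_1^i d \in \mod\,\Lambda \mbox{ for } i \gg 0 \,\}.
\]
The functor $R$ restricts to an exact functor $\cB \rightarrow \cB(H)$ which sends non-zero objects to non-zero objects.
\hfill $\Box$
\end{Setup}

The functor $\sigma_2$ satisfies \eqref{equ:alpha} for the standard t-structure and commutes with $\sigma_1$. By the description in Lemma \ref{lem:limit}(ii), it also satisfies \eqref{equ:alpha} for the t-structure with heart $\cB$. Let $(\cT_j,\cF_j)$ be the resulting torsion pairs in $\cB$.

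\begin{Proposition}
\label{pro:chain}
For each $x \in \cB$, the chain $x_0 \subseteq x_1 \subseteq \cdots$ of torsion subobjects becomes stationary.
\end{Proposition}

\begin{proof}
If $H$ is tame, apply $R$ and use Lemma \ref{lem:tame}. So assume that both factors are wild, and let $\mu$ be the growth number of $H'$. For $b \in \cB$ write $\rho(b) = \rho(Rb)$. Set
\[
  g_j = x_{j+1}/x_j, \qquad e_j = \sigma_2^j g_j, \qquad y_j = \sigma_2^j(x/x_j).
\]
We have $x/x_j \in \cF_j$, so $y_j \in \cB$. The object $g_j$ is a subobject of $x/x_j$ and a quotient of $x_{j+1}$, so it is in $\cF_j \cap \cT_{j+1}$. This means
\begin{equation}
\label{equ:e}
  e_j \in \cB, \qquad \sigma_2 e_j \in \Sigma\cB.
\end{equation}

{\em The size of $e_j$.} Since $x_j \in \cT_j$, the last term of the triangle
\[
  \sigma_2^j x_j \rightarrow \sigma_2^j x \rightarrow y_j \rightarrow \Sigma\sigma_2^j x_j
\]
is in $\Sigma^2\cB$. By \eqref{equ:hereditary}, the triangle splits after applying $R$. Hence $|y_j| \leqslant |\sigma_2^j x| \lesssim \mu^j|x|$, where the second inequality is Lemma \ref{lem:wild}(i) for $H'$. The sequence $0 \rightarrow g_j \rightarrow x/x_j \rightarrow x/x_{j+1} \rightarrow 0$ gives a triangle $e_j \rightarrow y_j \rightarrow \sigma_2^{-1}y_{j+1}$, so
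\begin{equation}
\label{equ:upper}
  |e_j| \leqslant |y_j| + |\sigma_2^{-1}y_{j+1}| \lesssim \mu^j|x|.
\end{equation}

{\em The rank of $g_j$.} Fix $j$ and let $i \gg 0$. By \eqref{equ:e}, the object $N = \sigma_1^i e_j$ is a module with $\sigma_2 N \in \Sigma\,\mod\,\Lambda$. The functor $\sigma$ sends each non-injective indecomposable $H'$-module to a module, so $R'N$ is injective. Theorem \ref{thm:wild}(i), applied to the finitely many indecomposable injective $H'$-modules, gives
\[
  |\sigma_1^i g_j| = |\sigma^{-j}R'N| \gtrsim \mu^j|N| = \mu^j|\sigma_1^i e_j|.
\]
The constant is independent of $i$ and $j$. Passing to the limit in $i$ gives
\begin{equation}
\label{equ:lower}
  \rho(g_j) \gtrsim \mu^j\rho(e_j).
\end{equation}

{\em Counting the jumps.} Suppose $g_j \neq 0$. Then $Re_j \neq 0$. Using \eqref{equ:lower}, Lemma \ref{lem:wild}(iii), and \eqref{equ:upper} in turn shows
\[
  \rho(g_j) \gtrsim \mu^j\rho(e_j) \gtrsim \frac{\mu^j}{|e_j|} \gtrsim \frac{1}{|x|}.
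\]
This bound does not depend on $j$. Additivity of the rank gives $\sum_j\rho(g_j) \leqslant \rho(x) < \infty$, so only finitely many $g_j$ are non-zero.
\end{proof}

\begin{Theorem}
\label{thm:two}
The subcategory $\cX(\Lambda)$ is the aisle of a bounded t-structure, and $\Pi(\Lambda)$ is left and right graded coherent.
\end{Theorem}

\begin{proof}
By Proposition \ref{pro:chain} and Lemma \ref{lem:limit}, there is a bounded t-structure with heart
\[
  \cH = \{\, d \in \cD(\Lambda) \mid \sigma_2^j d \in \cB \mbox{ for } j \gg 0 \,\}.
\]
Let $h \in \cH$. Choose $j_0$ such that $\sigma_2^j h \in \cB$ for $j \geqslant j_0$, and then $i_0$ such that $\sigma_1^{i_0}\sigma_2^{j_0}h$ is a module. Let $i \geqslant i_0$ and $j \geqslant j_0$. By \eqref{equ:amplitude}, the object $\sigma_1^i\sigma_2^j h$ is in the standard aisle $\cD^{\leqslant 0}$. It is also in $\sigma_1^i\cB = \cB$, and $\cB \subseteq \cD^{\geqslant 0}$ by \eqref{equ:amplitude}. So it is a module. In particular, $\sigma^i h \in \mod\,\Lambda$ for $i \gg 0$.

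Hence, if $d$ has cohomology objects $h^a \in \cH$, then $\H^a(\sigma^i d) \cong \sigma^i h^a$ for $i \gg 0$. So the aisle of the t-structure is $\cX(\Lambda)$, and $\Pi(\Lambda)$ is right graded coherent by Proposition \ref{pro:criterion}. Passing to opposite algebras gives left graded coherence.
\end{proof}

\section{Ladders of vector bundles on an elliptic curve}
\label{sec:ladders}

This section prepares the proof of Theorem \ref{thm:B}. We fix an elliptic curve $X$ and label the three arrows of $K$ by $\varepsilon \in \{-1,0,1\}$.

A complex $M$ of $K$-modules is a pair of complexes $(M_0,M_1)$ with three morphisms $M_0 \rightarrow M_1$. Its {\em reflection} is $rM = (M_1,M_2)$, where $M_2$ is the cone of $M_0 \rightarrow M_1^{\oplus 3}$ and the new arrows are the components of $M_1^{\oplus 3} \rightarrow M_2$. We write $r^jM = (M_j,M_{j+1})$. The functor $r$ is tensor product with a complex of bimodules, and the classic description of the Auslander--Reiten translation by Coxeter functors \cite{Ga} gives $r^2 \cong \sigma$ at the level of bimodules. So the same formulae apply to representations of $K$ in complexes of sheaves, and to each factor of a tensor product.

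\begin{Definition}[Ladders]
Let $m \geqslant 3$, and let $v_0 = (r_0,e_0)$, $v_1 = (r_1,e_1)$ satisfy $0 < r_0 \leqslant r_1$ and $\chi(v_0,v_1) = 1$. A {\em ladder} consists of stable bundles $L_0(x)$ and $L_1(x)$ of classes $v_0$ and $v_1$, indexed by $x \in \BZ/m$, together with non-zero morphisms $L_0(x) \rightarrow L_1(x+\varepsilon)$ for all $x$ and $\varepsilon$. We view it as a representation $L$ of $K$ with $L_a = \bigoplus_x L_a(x)$.

Set $\delta_a(x) = \det L_a(x) \in \Pic X$ for $a = 0,1$. Writing $\Pic X$ additively, define
\begin{align*}
  v_{j+1} & = 3v_j - v_{j-1}, \\
  \delta_{j+1}(x) & = \delta_j(x-1) + \delta_j(x) + \delta_j(x+1) - \delta_{j-1}(x).
\end{align*}
The ladder has a {\em collision at level $j \geqslant 1$} if, for some $x$, two of $\delta_j(x-1)$, $\delta_j(x)$, $\delta_j(x+1)$ are equal.
\hfill $\Box$
\end{Definition}

\begin{Lemma}
\label{lem:ladder}
Let $j \geqslant 1$, and let $L$ be a ladder with no collision at a level less than $j$.
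\begin{enumerate}
\item $L_j$ is a direct sum of stable bundles of class $v_j$.
\item If there is a collision at level $j$, then $L_{j+1}$ is a sheaf with a direct summand of class $2v_j - v_{j-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $L_2 = \bigoplus_x L_2(x)$, where $L_2(x)$ is the cone of
\[
  A \rightarrow B_{-1} \oplus B_0 \oplus B_1, \qquad A = L_0(x), \quad B_\varepsilon = L_1(x+\varepsilon).
\]
By Theorem \ref{thm:elliptic}(i), the given morphism $A \rightarrow B_\varepsilon$ spans $\RHom(A,B_\varepsilon)$. By parts (iii) and (ii) of that theorem, its cone is a shift of a sheaf, so the morphism is injective or surjective. Since $r_0 \leqslant r_1$, it is injective in either case. Hence $L_2(x)$ is a sheaf, with class $v_2$ and determinant $\delta_2(x)$.

Suppose there is no collision at level $1$. Then the $B_\varepsilon$ are pairwise non-isomorphic, so $L_2(x)$ is a stable bundle by Theorem \ref{thm:elliptic}(iii) and (ii). Each morphism $B_\varepsilon \rightarrow L_2(x)$ is non-zero, for otherwise the inclusion of $B_\varepsilon$ into the direct sum would factor through $A$, whereas $\Hom(B_\varepsilon,A) = 0$. Moreover, $\chi(v_1,v_2) = 1$ and $3r_1 - r_0 \geqslant r_1$. So $rL$ is again a ladder after replacing $x$ by $-x$, and its collisions are those of $L$ moved down one level. Induction proves (i) and reduces (ii) to the case $j = 1$.

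If there is a collision at level $1$, then for some $x$, two of the $B_\varepsilon$ are isomorphic by Theorem \ref{thm:elliptic}(i). As $\Hom(A,B_\varepsilon)$ is one dimensional, an automorphism of their direct sum makes one component of the morphism from $A$ equal to zero. So $L_2(x)$ has a summand of class $v_1$, with complement of class $2v_1 - v_0$.
\end{proof}

\section{Example: A tensor product without coherence}
\label{sec:four}

We keep the notation of Section \ref{sec:ladders}, and set $\Lambda = K \otimes K$ and $\varphi = (1+\sqrt{5})/2$.

\begin{Setup}
\label{set:FG}
Let $F$ be a ladder with $m = 3$ and classes $w_0 = (1,-2)$, $w_1 = (3,-5)$. Choose it so that the three determinants $\delta_0(x)$ are distinct, and so are the three determinants $\delta_1(x)$. Since $m=3$, the recursion gives
\[
  \delta_{i+1}(x) - \delta_{i+1}(x') = \delta_{i-1}(x') - \delta_{i-1}(x),
\]
so $F$ has no collisions. We denote its classes by $w_i$.

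Define distinct integers $c_x$ for $x \in \BZ/6$ by
\[
  (c_0,\ldots,c_5) = (1,3,2,-1,-3,-2).
\]
They satisfy $c_{x-1} + c_x + c_{x+1} = 2c_x$. For $s \in X$, let $G^s$ be the ladder with $m = 6$ given by $G^s_0(x) = \cO_X$ and $G^s_1(x) = \cO_X([c_xs])$. Here $[c_xs]$ is the degree one divisor given by the point $c_xs$ of the group $X$, and the morphisms are the canonical sections. The classes are $v_0 = (1,0)$ and $v_1 = (1,1)$. Under $\Pic X = \BZ \times X$, induction shows that the second component of $\delta_j(x)$ is $jc_xs$.
\hfill $\Box$
\end{Setup}

Since $\varphi^{-2}$ is a root of $t^2 - 3t + 1$, induction also gives
\begin{equation}
\label{equ:slopes}
\begin{aligned}
  \varphi r - e & = \varphi^{1-2j} && \mbox{for } (r,e) = v_j, \\
  -\varphi r - e & = \varphi^{-2-2i} && \mbox{for } (r,e) = w_i.
\end{aligned}
\end{equation}
So each $v_j$ has slope less than $\varphi$, while the slopes of the $w_i$ are less than $-\varphi$ and converge to $-\varphi$. In particular, a tensor product of stable bundles of classes $w_i$ and $v_j$ has no non-zero sections. Hence
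\[
  E_s = \Sigma\RG(X,F \otimes_X G^s) = \H^1(X,F \otimes_X G^s)
\]
is a $\Lambda$-module for each $s$.

\begin{Lemma}
\label{lem:late}
\begin{enumerate}
\item For each $i \geqslant 0$, the object $\sigma^iE_s$ is a module for all but finitely many $s$.
\item If $s$ is a torsion point, then $\sigma^iE_s \notin \cD^{\geqslant 0}$ for $i \gg 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $a,b \geqslant 0$, the components of $\sigma_1^a\sigma_2^bE_s$ at the four vertices are
\begin{equation}
\label{equ:components}
  \Sigma\RG(X,F_\ell \otimes_X G^s_j), \qquad \ell \in \{2a,2a+1\}, \quad j \in \{2b,2b+1\}.
\end{equation}
By Lemma \ref{lem:ladder}(i), each $F_\ell$ is a sum of stable bundles of class $w_\ell$.

(i) A collision of $G^s$ at level $j$ implies $j(c_x - c_{x'})s = 0$ for some $x \neq x'$. So only finitely many $s$ give a collision at a level $\leqslant 2i$. For all other $s$, Lemma \ref{lem:ladder}(i) shows that $G^s_{2i}$ and $G^s_{2i+1}$ are sums of stable bundles of classes $v_{2i}$ and $v_{2i+1}$. The complexes \eqref{equ:components} with $a = b = i$ are then concentrated in degree $0$.

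(ii) If $s$ has order $N$, then $G^s$ has a collision at level $N$. Let $j$ be the first level with a collision. By Lemma \ref{lem:ladder}(ii), the sheaf $G^s_{j+1}$ has a summand $U$ of class $2v_j - v_{j-1}$. This class has positive rank, and its slope is greater than $\varphi$ by \eqref{equ:slopes}, because $2 - \varphi^2 < 0$. So $F_\ell \otimes_X U$ has positive degree for $\ell \gg 0$, and then it has a non-zero section by Riemann--Roch.

By \eqref{equ:components} we get $\H^{-1}(\sigma_1^a\sigma_2^bE_s) \neq 0$ for some $a,b \geqslant 0$. The functors $\sigma_1^{-1}$ and $\sigma_2^{-1}$ preserve $\cD^{\geqslant 0}$, so $\sigma^iE_s \notin \cD^{\geqslant 0}$ for $i \geqslant \max\{a,b\}$.
\end{proof}

\begin{Theorem}
\label{thm:four}
Let $n \geqslant 4$. Then $\cX(K^{\otimes n})$ is not precovering, and $\Pi(K^{\otimes n})$ is neither left nor right graded coherent.
\end{Theorem}

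\begin{proof}
The algebra $\Xi = K^{\otimes n}$ is isomorphic to its opposite. By Proposition \ref{pro:criterion}, it is therefore enough to find an object of $\cD(\Xi)$ whose image under $\Gamma_*$ is not finitely generated.

We first assemble the $E_s$ into a family. Let $C$ be a second copy of $X$, and let $q$ and $p$ be the projections from $X \times C$ to $X$ and $C$. Consider the divisors $D_x = \{\, (c_xs,s) \mid s \in C \,\}$. The canonical sections $\cO \rightarrow \cO(D_{x+\varepsilon})$ define a representation $\cG$ of $K$ on $X \times C$ which restricts to $G^s$ on $X \times \{s\}$. By cohomology and base change,
\[
  \cE = \operatorname{R}^1\!p_*(q^*F \otimes_{X \times C} \cG)
\]
is a vector bundle on $C$ with a $\Lambda$-action, and its fibre at $s$ is $E_s$.

For $i \geqslant 0$, set $\cE_i = \cE \LT_\Lambda \Pi(\Lambda)_i$. This is represented by a complex of vector bundles in degrees $-2,-1,0$, and its derived fibre at $s$ is $\sigma^iE_s$. We claim the following.
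\begin{itemize}
\item[(a)] For each $i$, the cohomology sheaves of $\cE_i \LT_C \cE_i$ in negative degrees are torsion.
\item[(b)] If $s$ is a torsion point of the curve and $i \gg 0$, then one of these sheaves has non-zero stalk at $s$.
\end{itemize}
By Lemma \ref{lem:late}(i), the complex $\cE_i$ is a vector bundle in degree $0$ away from finitely many points. This proves (a). In the situation of (b), Lemma \ref{lem:late}(ii) shows that $\cE_i$ is not a vector bundle in degree $0$ near $s$. Its cohomology in negative degrees is torsion, so in some degree $b \leqslant 0$ the stalk of its cohomology at $s$ has a non-zero torsion summand $T$. Over the discrete valuation ring $\cO_{C,s}$, a complex is the direct sum of its shifted cohomology modules. So $\Tor_1^{\cO_{C,s}}(T,T) \neq 0$ is a summand of the cohomology of the stalk of $\cE_i \LT_C \cE_i$ in degree $2b-1 < 0$. This proves (b).

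Now write $\Xi = \Lambda \otimes \Lambda \otimes \Lambda'$ with $\Lambda' = K^{\otimes(n-4)}$. If $n = 4$, read $\Lambda'$ and each $\Pi(\Lambda')_i$ as $k$. Set
\[
  \cV = (\cE \otimes_C \cE) \otimes \Lambda', \qquad d = \RG(C,\cV) \in \cD(\Xi).
\]
The component of degree $i$ in $\cV \LT_\Xi \Pi(\Xi)$ is $(\cE_i \LT_C \cE_i) \otimes \Pi(\Lambda')_i$. Let $\cH^a$ be the $a$th cohomology sheaf of $\cV \LT_\Xi \Pi(\Xi)$. It is a quasi-coherent sheaf of graded $\Pi(\Xi)$-modules, and it vanishes for $a < -4$. For $a < 0$ it is torsion by (a), so it has no higher cohomology and its module of sections is the direct sum of its stalks. The hypercohomology spectral sequence therefore gives isomorphisms of graded $\Pi(\Xi)$-modules
\[
  \Gamma_*(\Sigma^a d) \cong \H^0(C,\cH^a) \cong \bigoplus_{s \in C}\cH^a_s \qquad \mbox{for } a < 0.
\]
The curve has infinitely many torsion points. By (b), there is an $a \in \{-4,\ldots,-1\}$ for which infinitely many of the summands are non-zero. Then $\Gamma_*(\Sigma^a d)$ is not finitely generated.
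\end{proof}

\end{document}
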